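\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\pf}{\noindent {\bf Proof:} }

\begin{document}

\title{Commuting Entire Functions:\\ Julia Sets and Bounded Fatou Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be commuting transcendental entire functions. Baker asked whether
they have the same Julia set. This was known when neither function has a simply
connected fast escaping wandering domain. We prove it under any one of the following
conditions:\\
1) Neither function has an {\it unbounded} fast escaping wandering domain.\\
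2) Both functions are unbounded on every unbounded connected set. This includes all
pairs of order less than $1/2$.\\
3) One of the functions has a multiply connected Fatou component, or a fast escaping
spider's web.\\
4) One of the functions has a bounded set of singular values.\\
The main step is a rigidity theorem in the manner of Ritt: under (2), each function is
a factor of an iterate of the other. We do not settle Baker's question for pairs
satisfying none of (1)--(4).
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of Results}
The equation $f\circ g=g\circ f$ for rational maps of degree at least two was studied
by Julia \cite{julia}, Fatou \cite{fatou} and Ritt \cite{ritt23}. Their work gives a
weak conclusion and a strong one. The weak conclusion is that the Julia sets $J(f)$ and
$J(g)$ agree. The strong one is that, outside an explicit list of exceptions, $f$ and
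$g$ have a common iterate. For entire functions the strong conclusion fails, as the pair
$z+\sin z$, $z+\sin z+2\pi$ shows. Baker \cite{baker84} asked whether the weak one
survives.

\begin{question}\label{baker}
If $f$ and $g$ are commuting transcendental entire functions, is $J(f)=J(g)$?
\end{question}

It is enough to show that each function maps the Fatou set of the other into itself.
For rational maps this follows from uniform continuity on the sphere. That argument
breaks down on a component of the Fatou set $F(f)$ in which the iterates $f^n$ tend to
$\infty$.

Baker \cite{baker84} treated the case $g=f+c$, and Ng \cite{ng} treated certain
functions that are prime under composition. Bergweiler and Hinkkanen \cite{bh}
introduced the fast escaping set and showed that only Fatou components in this set can
cause trouble. Benini, Rippon and Stallard \cite{brs} then disposed of the multiply
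connected components. Thus Question \ref{baker} has a positive answer if neither
function has a simply connected fast escaping wandering domain. To our knowledge this is
the best general result so far. Such domains do exist \cite{berg11,six}, and they are
the subject of this paper.

\begin{defn}
A nonconstant entire function belongs to the {\bf class $\PP$} if it is unbounded on
every unbounded connected subset of $\C$.
\end{defn}

This class contains the nonconstant polynomials. By Wiman's minimum modulus theorem it
contains every nonconstant entire function of order less than $1/2$.

Our main Theorem (combining Corollaries \ref{sameP}, \ref{fast} and Propositions
\ref{web}, \ref{classB} below) is the following.

\begin{theorem}\label{omni}
Let $f$ and $g$ be commuting transcendental entire functions satisfying {\bf one} of
the following conditions:
\begin{enumerate}
\item Neither $f$ nor $g$ has an unbounded fast escaping Fatou component.
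\item Both $f$ and $g$ belong to $\PP$.
\item $f$ has a multiply connected Fatou component, or $A_R(f)$ is a spider's web.
\item The set of singular values of $f$ is bounded.
\end{enumerate}
Then $J(f)=J(g)$.
\end{theorem}

Multiply connected Fatou components are bounded, so Case (1) contains the theorem of
\cite{brs}. In Cases (3) and (4) nothing is assumed about $g$. Case (1) comes from a
statement about a single component.

\smallskip

{\bf Theorem \ref{bounded}}
{\it If $f$ and $g$ are commuting transcendental entire functions, then $g$ maps every
bounded component of $F(f)$ into $F(f)$.}

\smallskip

This in turn rests on a substitute for the strong conclusion.

\smallskip

{\bf Theorem \ref{factor}}
{\it If $f,g\in\PP$ are transcendental and commute, then $f^N=h\circ g$ for some
$N\geq 1$ and some entire function $h$ commuting with $f$ and $g$.}

\smallskip

These results fall short of a complete answer to Question \ref{baker}. Unbounded fast
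escaping wandering domains exist \cite{egp}, and we handle them only under
(2), (3) or (4). See Section \ref{questions}.

\subsection{Outline and Sketch}

\noindent {\bf Outline:} Section 2 collects facts on Julia sets, on the class $\PP$ and
on decompositions of polynomials. Section 3 contains the rescaling argument. In Section
4 we prove Theorems \ref{factor} and \ref{bounded}. Section 5 completes the proof of
Theorem \ref{omni} and lists some questions.

\smallskip

\noindent {\bf Sketch of Proof:} The plan loosely resembles the proof of pattern rigidity by
Biswas and Mj \cite{bm}. They rescale a map, show that the resulting comparison maps
preserve the individual pieces of a pattern, and then make a topological count on
invariant discs to force a coincidence. Here the pattern is the family of Fatou
components of $f$, and the comparison maps are the local branches of $g^{-1}\circ g$.
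The count uses the Riemann--Hurwitz formula where theirs uses fixed point theorems. No
theorem of \cite{bm} is needed. The steps are as follows.\\
1) Near a boundary point of a simply connected Fatou component $U$, rescale $f^n$ by its
size inside $U$. A limit of the rescaled maps would vanish at all repelling periodic
points nearby, and hence identically. It follows that $f^n$ covers a large circle.\\
2) Compare $f^n\circ g$ with $g\circ f^n$ on that circle. This shows that no branch of
$g^{-1}\circ g$ carries a point of $\partial U$ into $U$.\\
3) Suppose $U$ is bounded and $g(U)$ meets $J(f)$. Step (2) then puts $f$ and $g$ in
$\PP$, so the plane is exhausted by discs on which they are proper.\\
4) On these discs, $f^N\circ g=g\circ f^N$ is topologically an identity between
polynomials. Ritt's second theorem shows that, for large $N$, $f^N$ takes finitely many
values on each fibre of $g$.\\
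5) The generic number of these values is eventually constant in $N$. A count of critical
points shows that the constant is $1$.

\subsection{Credits}
We use several ideas of others. The comparison of the growth of
$f^n\circ g$ and $g\circ f^n$ is that of \cite{bh}. Lemma \ref{fatoudom} is a form of
Baker's distortion estimate (see \cite{berg93}). Greatest common right factors of
entire functions are due to Eremenko and Rubel \cite{er}. Ritt's theory was carried over
to proper maps of the disc by Ng and Wang \cite{nw}. The count of local degrees in Step
3 of Theorem \ref{factor} is familiar for semiconjugate rational maps \cite{pak}.

\section{Preliminaries}

Throughout, $f$ and $g$ are commuting transcendental entire functions, and $f^n$ is the
$n$-th iterate. We write $D_R=\{|z|<R\}$ and $M(r,u)=\max_{|z|=r}|u(z)|$. If $U$ is a
component of $F(f)$, then $U_n$ is the component containing $f^n(U)$.

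\medskip

\noindent {\bf Julia Sets and Commuting Maps}\\
The following facts are standard. See \cite{berg93}, and \cite{baker84} for (3).

\begin{theorem}\label{standard}
\begin{enumerate}
\item $J(f)$ is a nonempty perfect set in which repelling periodic points are dense.
\item There is a set $E(f)$ with at most one point such that, if $V$ is an open set
meeting $J(f)$ and $L\subset\C\setminus E(f)$ is compact, then $f^n(V)\supset L$ for all
large $n$.
\item Let $U$ be a multiply connected component of $F(f)$. Then $U$ is bounded and
$f^n\to\infty$ locally uniformly in $U$. There is a closed curve $\gamma\subset U$ such
that $f^n(\gamma)$ winds around $0$ for all large $n$.
\end{enumerate}
\end{theorem}

The next Lemma is also well known.

\begin{lemma}\label{easy}
\begin{enumerate}
\item If a nonconstant entire function $u$ commutes with $f$, then
$u(J(f))\subset J(f)$.
\item If $g(F(f))\subset F(f)$, then $F(f)\subset F(g)$.
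\end{enumerate}
\end{lemma}

\pf Let $p$ be a repelling periodic point of $f$. Then $u(p)$ is periodic. If
$u(p)\in F(f)$, the maps $f^n\circ u=u\circ f^n$ are uniformly bounded on a disc about
$p$. This is impossible, because the images of that disc under $f^n$ contain arbitrarily
large circles. Now (1) follows by density. Assertion (2) is Montel's theorem. $\Box$

\smallskip

Fix $R$ such that $M(r,f)>r$ for $r\geq R$, and let $M^n$ be the $n$-th iterate of
$r\mapsto M(r,f)$. Put
$$A_R(f)=\{z : |f^n(z)|\geq M^n(R) \hbox{ for all } n\geq 0\}.$$
The {\it fast escaping set} is $A(f)=\bigcup_{l\geq 0}f^{-l}(A_R(f))$. It does not
depend on $R$. A Fatou component that meets $A(f)$ is contained in it and is wandering
\cite{bh,rs}. Such a component is called fast escaping.

\begin{theorem}[\cite{bh}, \cite{brs}]\label{known}
Let $U$ be a component of $F(f)$. If $U$ is not fast escaping, or if $U$ is multiply
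connected, then $g(U)\subset F(f)$.
\end{theorem}

\begin{rmk}\label{sc}
{\rm Suppose $g(U)$ meets $J(f)$. Then so does $g(U_n)\supset f^n(g(U))$. By Theorem
\ref{known}, every $U_n$, $n\geq 0$, is therefore simply connected.}
\end{rmk}

\noindent {\bf The Class $\PP$}\\
For $u\in\PP$ and $R>|u(0)|$, let $W_R(u)$ be the component of $u^{-1}(D_R)$ containing
$0$. These domains increase to $\C$ as $R\to\infty$. Recall that a proper holomorphic
map of degree $d$ between simply connected plane domains has $d-1$ critical points,
counted with multiplicity.

\begin{lemma}\label{classP}
\begin{enumerate}
\item Let $u\in\PP$ and let $B$ be a bounded simply connected domain. Each component of
$u^{-1}(B)$ is bounded and simply connected, and is mapped properly onto $B$. In
particular $u$ is surjective.
\item For entire functions $u$ and $v$, $u\circ v\in\PP$ if and only if $u,v\in\PP$.
\item If $u\in\PP$ has finitely many critical values, or if some value has finitely many
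preimages, then $u$ is a polynomial.
\end{enumerate}
\end{lemma}

\pf (1) The components are bounded by the definition of $\PP$, and simply connected by
the maximum principle. A bounded component of the preimage of a domain is mapped
properly onto that domain.

(2) If $u,v\in\PP$, then $v$ maps unbounded connected sets to unbounded connected sets,
so $u\circ v\in\PP$. Conversely let $u\circ v\in\PP$. Clearly $v\in\PP$. Let $B$ be a
component of $u^{-1}(D_R)$. A component of $v^{-1}(B)$ is bounded, since $u\circ v$ is
bounded on it. It is mapped onto $B$, so $B$ is bounded.

(3) Let $d_R$ be the degree of $u\colon W_R(u)\to D_R$. It suffices to bound $d_R$,
since then $u$ has bounded valence. If some value has finitely many preimages, the sum
of their multiplicities is such a bound. Suppose instead that all critical values lie in
$D_{R_0}$, where $|u(0)|<R_0<R$. If $u^{-1}(D_{R_0})\cap W_R(u)$ has $c$ components,
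they contain $d_R-c$ critical points in all. Hence $c=1$ and $d_R=d_{R_0}$. $\Box$

\begin{lemma}\label{twovalues}
Let $u\in\PP$ be transcendental and let $v_1\neq v_2$. Then $u^{-1}\{v_1,v_2\}$ contains
at least three points that are not critical.
\end{lemma}

\pf Suppose there are at most two. Take $R$ large and let $d$ be the degree of $u$ on
$W_R(u)$. The multiplicities of the preimages of $v_1$ and $v_2$ in $W_R(u)$ add up to
$2d$, so there are at most $d+1$ such preimages. They therefore account for at least
$d-1$ critical points, that is, for all of them. Letting $R\to\infty$, we see that $u$
has no critical values other than $v_1,v_2$. This contradicts Lemma \ref{classP} (3).
$\Box$

\begin{defn}
Two maps $u,v$ with the same domain are {\bf coprime} if only countably many pairs
$z\neq z'$ satisfy both $u(z)=u(z')$ and $v(z)=v(z')$.
\end{defn}

\begin{lemma}[cf.\ \cite{er}]\label{gcd}
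Given $u,v\in\PP$, there are $k,u_1,v_1\in\PP$ such that $u=u_1\circ k$,
$v=v_1\circ k$, and $u_1,v_1$ are coprime.
\end{lemma}

\pf For $z\in\C$, the map $(u,v)$ sends the germ of $\C$ at $z$ onto an irreducible germ
$k(z)$ of an analytic curve in $\C^2$. Let $Y$ be the set of these germs, with charts
given by their normalizations. Two distinct irreducible germs at a point meet only at
that point, so $Y$ is Hausdorff. Thus $Y$ is a Riemann surface and $k\colon\C\to Y$ is
holomorphic and onto. Let $(u_1,v_1)\colon Y\to\C^2$ send a germ to its base point. This
map is locally injective, and pairs of distinct points with the same image are isolated
in $Y\times Y$. So $u_1,v_1$ are coprime.

Since $Y$ is an image of $\C$ and carries a nonconstant holomorphic function, it is $\C$
or $\C\setminus\{0\}$. In the second case $k=e^\psi$ with $\psi$ entire. Then $u$ is
bounded on $\{{\rm Re}\,\psi=0\}$, whose components are unbounded, contrary to
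$u\in\PP$. So $Y=\C$, and Lemma \ref{classP} (2) finishes the proof. $\Box$

\medskip

\noindent {\bf Decompositions of Polynomials}\\
The first assertion below is due to Engstrom \cite{eng}. The second is Ritt's second
theorem \cite{ritt22}, applied after removing the common left factor of $A$ and $B$ that
Engstrom's theorem also provides. See \cite{zm} for proofs.

\begin{theorem}\label{ritt}
Let $A,B,P,Q$ be nonconstant polynomials with $A\circ P=B\circ Q$.
\begin{enumerate}
\item $P=P_1\circ K$ and $Q=Q_1\circ K$ for polynomials $P_1,Q_1,K$ with
$\deg K=\gcd(\deg P,\deg Q)$.
\item If $\gcd(\deg P,\deg Q)=1$, then one of $P,Q$ is a power $z^n$ or a Chebyshev
polynomial $T_n$, $n\geq 1$, up to composition with affine maps on both sides. In
particular it has at most two finite critical values.
\end{enumerate}
\end{theorem}

\section{Zooming and Invariant Domains}

\subsection{A Zooming Principle}

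\begin{defn}
A point $x\in J(f)$ {\bf dominates} a compact set $K$ if every neighborhood of $x$
contains a point $a$ such that, for some constant $C$ and all large $n$,
$$1+\max_K|f^n|\leq C\,(1+|f^n(a)|).$$
\end{defn}

\begin{lemma}\label{fatoudom}
Let $U$ be a component of $F(f)$ such that every $U_n$ is simply connected. Then each
point of $\partial U$ dominates each compact subset of $U$.
\end{lemma}

\pf Fix $b\in J(f)$. There is a branch of $\log(w-b)$ on $U_n$. The exponential is
injective on its image, so this image contains no disc of radius greater than $\pi$. By
Bloch's theorem the derivatives of the functions $\log(f^n-b)$ are uniformly bounded on
compact subsets of $U$. Hence for each compact $K\subset U$ and each $a\in U$ there is
$C$ with $\max_K|f^n-b|\leq C|f^n(a)-b|$ for all $n$. Every neighborhood of a point of
$\partial U$ contains such an $a$. $\Box$

\begin{lemma}\label{zoom} {\bf Zooming Lemma:}
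Suppose $x$ dominates $K$, and let $\Delta$ be a disc centered at $x$. For all large
$n$, $f^n(\Delta)$ contains a circle $\{|w|=\rho\}$ with $\rho>\max_K|f^n|$.
\end{lemma}

\pf Put $R_n=1+\max_K|f^n|$ and $\phi_n=f^n/R_n$. If the Lemma fails, then for
infinitely many $n$ the function $\phi_n$ omits on $\Delta$ a value of modulus $1$ and a
value of modulus $2$. By Montel's theorem a subsequence of these converges locally
uniformly on $\Delta$ to a limit $\phi$. We work along this subsequence.

Let $p\in\Delta$ be a repelling periodic point. The sequence $f^n(p)$ is bounded, so
$\phi$ is not identically $\infty$ and is therefore holomorphic. Since
$|(f^n)'(p)|\to\infty$ while $\phi_n'(p)$ converges, we have $R_n\to\infty$. It follows
that $\phi(p)=0$. Such points $p$ accumulate at $x$, so $\phi\equiv 0$. But for the
point $a\in\Delta$ given by domination, $|\phi_n(a)|\geq 1/C-1/R_n$. This is a
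contradiction. $\Box$

\subsection{Invariant Domains}

\begin{lemma}\label{inv} {\bf Invariance Lemma:}
Let $u$ be a nonconstant entire function commuting with $f$, and suppose $x$ dominates
$K$. If $D$ is an open disc with $\partial D\subset u(K)$, then $u(x)\notin D$.
\end{lemma}

\pf Otherwise choose a disc $\Delta$ centered at $x$ with $u(\Delta)\subset D$. Take $n$
and $\rho$ as in Lemma \ref{zoom}. Commutativity and the maximum principle give
\begin{align*}
M(\rho,u)&\leq\sup_\Delta|u\circ f^n|=\sup_{u(\Delta)}|f^n|\leq\max_{\partial D}|f^n|\\
&\leq\max_K|f^n\circ u|=\max_K|u\circ f^n|\leq M\big(\max_K|f^n|,u\big).
\end{align*}
This is impossible, as $M(r,u)$ is strictly increasing in $r$. $\Box$

\smallskip

In particular, for $U$ as in Lemma \ref{fatoudom}, the sets $g(\partial U)$ and $g(U)$
are disjoint. This is Step (2) of the sketch. We now apply the Invariance Lemma to the
compositions of $g$ and $g^2$ with iterates of $f$.

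\begin{prop}\label{toP}
Let $W$ be a bounded domain with $\partial W\subset J(f)$, such that each point of
$\partial W$ dominates each compact subset of $W$. If $g(W)$ meets $J(f)$, then
$f,g\in\PP$.
\end{prop}

\pf Choose a closed disc $K\subset W$ whose interior contains a point of
$g^{-1}(J(f))$. By Lemma \ref{easy}, the images of the interior of $K$ under $g$ and
$g^2$ both meet $J(f)$. Let $\partial D_R$ avoid $E(f)$. For large $n$, both
$f^n(g(K))$ and $f^n(g^2(K))$ contain $\partial D_R$. By Lemma \ref{inv}, the functions
$f^n\circ g$ and $f^n\circ g^2$ then have modulus at least $R$ on $\partial W$. Thus
\begin{equation}\label{large}
f^n\circ g\to\infty \quad\hbox{and}\quad f^n\circ g^2\to\infty
\quad\hbox{uniformly on } \partial W.
\end{equation}

Let $\Gamma$ be an unbounded connected set, and fix $w\in\Gamma\setminus E(f)$. For
large $n$ the bounded open set $f^n(g(W))$ contains $w$, so $\Gamma$ meets its boundary.
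That boundary lies in $f^n(g(\partial W))$. Hence there is $x_n\in\partial W$ with
$w_n=f^n(g(x_n))\in\Gamma$. By (\ref{large}), both $f(w_n)=f^{n+1}(g(x_n))$ and
$g(w_n)=f^n(g^2(x_n))$ tend to $\infty$. So $f$ and $g$ are unbounded on $\Gamma$.
$\Box$

\section{Rigidity}

\subsection{Commuting Squares}
We first extend Ritt's second theorem to the class $\PP$. There is no dynamics in this
subsection.

\begin{prop}\label{square}
Let $a,b,u,v\in\PP$ satisfy $a\circ u=b\circ v$, with $u,v$ coprime. Then one of $u,v$
is a polynomial with at most two finite critical values.
\end{prop}

\pf Put $H=a\circ u=b\circ v$ and $W=W_R(H)$ for large $R$. By Lemma \ref{classP},
$u(W)$ is a component of $a^{-1}(D_R)$ and $v(W)$ is a component of $b^{-1}(D_R)$. All
maps in the commuting square
$$W\stackrel{u}{\longrightarrow}u(W)\stackrel{a}{\longrightarrow}D_R,\qquad
W\stackrel{v}{\longrightarrow}v(W)\stackrel{b}{\longrightarrow}D_R$$
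are finite branched coverings between simply connected domains.

Identify $D_R$ with $\C$ by an orientation-preserving homeomorphism. Pull back the
complex structure of $\C$ to $u(W)$, $v(W)$ and $W$ by $a$, $b$ and $H$ respectively.
Each of these surfaces is now a simply connected finite branched covering of $\C$, and
so is isomorphic to $\C$. The four maps are holomorphic and proper for the new
structures. They therefore become polynomials $A,B,P,Q$ with $A\circ P=B\circ Q$, where
$P$ and $Q$ correspond to $u|_W$ and $v|_W$.

Being coprime is a set-theoretic property, so $P$ and $Q$ are coprime. They can
therefore have no common right factor of degree at least two. By Theorem \ref{ritt}, one
of them has at most two finite critical values. Critical points are determined
topologically, so the same holds for $u|_W$ or $v|_W$.

One of these alternatives, say the first, occurs for arbitrarily large $R$. Since the
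domains $W_R(H)$ increase to $\C$, the function $u$ has at most two critical values. By
Lemma \ref{classP} (3) it is a polynomial. $\Box$

\subsection{Rigidity: The Class $\PP$}

\begin{theorem}\label{factor}
Let $f,g\in\PP$ be commuting transcendental entire functions. Then $f^N=h\circ g$ for
some $N\geq 1$ and some entire function $h$ commuting with $f$ and $g$.
\end{theorem}

\pf Fix $m\geq 1$. For each $N\geq 1$, Lemma \ref{gcd} gives
$$g^m=p_N\circ k_N,\qquad f^N=h_N\circ k_N,$$
where $k_N,p_N,h_N\in\PP$ and $p_N,h_N$ are coprime. Since $f^N$ commutes with $g^m$ and
$k_N$ is surjective, $f^N\circ p_N=g^m\circ h_N$. By Proposition \ref{square}, one of
$p_N,h_N$ is a polynomial with at most two finite critical values.

\smallskip

\noindent {\bf Step 1: For large $N$, this polynomial is $p_N$}\\
Let $\Delta$ be a disc meeting $J(f)$, and let $c$ be the number of critical points of
$g^m$ in $\Delta$. Then $k_N$ has at most $c$ critical points in $\Delta$. If $h_N$ has
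at most two critical values, then $f^N|_\Delta$ has at most $c+2$.

On the other hand, $f$ has infinitely many critical values by Lemma \ref{classP} (3).
Choose $c+3$ critical points of $f$ outside $E(f)$ with distinct images. For large $N$
they all lie in $f^{N-1}(\Delta)$. Then $f^N|_\Delta$ has at least $c+3$ critical
values. This proves the claim.

\smallskip

\noindent {\bf Step 2: The degree of $p_N$ is eventually constant}\\
Since $k_N$ is surjective,
$$f^N(g^{-m}(w))=h_N(p_N^{-1}(w)) \quad\hbox{for all } w\in\C.$$
By coprimality there is a countable set $Z_m$ with the following property. For
$w\notin Z_m$ and all $N$ covered by Step 1, the fibre $p_N^{-1}(w)$ has $\deg p_N$
points and $h_N$ is injective on it. So $f^N(g^{-m}(w))$ has exactly $\deg p_N$ points.
This number does not increase with $N$, and hence is eventually equal to an integer
$e(m)\geq 1$.

Write $z\sim z'$ if $f^n(z)=f^n(z')$ for some $n$. We have shown that, for
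$w\notin Z_m$, the fibre $g^{-m}(w)$ meets exactly $e(m)$ classes of $\sim$.

Take $w$ outside the countable set $Z_m\cup Z_{m+1}\cup g^m(Z_1)$. Choose $e(m)$
inequivalent points $y_i\in g^{-m}(w)$. Each $g^{-1}(y_i)$ meets $e(1)$ classes. Since
$z\sim z'$ implies $g(z)\sim g(z')$, no class meets two of these sets. Thus
$e(m+1)\geq e(1)e(m)$, and so
\begin{equation}\label{mult}
e(m)\geq e(1)^m.
\end{equation}

\smallskip

\noindent {\bf Step 3: Counting local degrees}\\
Suppose $e=e(m)\geq 2$. {\it We claim that there is $v_m\in\C$ such that the local
degree of $f$ at every point of $f^{-1}(v_m)\setminus\{v_m\}$ is divisible by $e$.}

Fix $N$ so large that $\deg p_N=\deg p_{N+1}=e$, and drop the subscript $N$. We have
\begin{equation}\label{descend}
p\circ k\circ f=f\circ p\circ k,\qquad h\circ k\circ f=f\circ h\circ k.
\end{equation}
Suppose $k(z)=k(z')=y$ and $f(p(y))\notin Z_m$. By (\ref{descend}), the points $k(f(z))$
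and $k(f(z'))$ lie in the fibre of $p$ over $f(p(y))$ and have the same image under $h$.
So they are equal. Thus $k\circ f$ is constant on all but countably many fibres of $k$.
As $k$ is open, $k\circ f$ is constant on every fibre, by continuity. Hence
$k\circ f=\Phi\circ k$ for an entire function $\Phi$, and (\ref{descend}) gives
$$p\circ\Phi=f\circ p,\qquad h\circ\Phi=f\circ h.$$

Let $w\notin Z_m$. The image of $p^{-1}(w)$ under $h\circ\Phi=f\circ h$ is
$f^{N+1}(g^{-m}(w))$, which has $e$ points. So $\Phi$ is injective on $p^{-1}(w)$. Since
$\deg p=e$, it follows that
\begin{equation}\label{onto}
\Phi(p^{-1}(w))=p^{-1}(f(w)).
\end{equation}
The roots of a polynomial equation $p(z)=w$ vary continuously with $w$, so (\ref{onto})
holds for every $w\in\C$.

Let $\zeta$ be a critical point of $p$, and let $b\in f^{-1}(p(\zeta))$ be a point that
is not a critical value of $p$. By (\ref{onto}) there is $z\in p^{-1}(b)$ with
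$\Phi(z)=\zeta$. Comparing local degrees at $z$ in $p\circ\Phi=f\circ p$, we get
\begin{equation}\label{local}
\deg_\zeta p\cdot\deg_z\Phi=\deg_b f.
\end{equation}
In particular $b$ is a critical point of $f$.

If $p$ had two finite critical values $v_1,v_2$, then every point of
$f^{-1}\{v_1,v_2\}$ other than $v_1,v_2$ would be critical. Lemma \ref{twovalues} rules
this out. So $p$ has a single finite critical value $v_m$. It then has a single critical
point $\zeta$, with $\deg_\zeta p=e$. The claim follows from (\ref{local}).

\smallskip

\noindent {\bf Step 4: $e(1)=1$}\\
Suppose $e(1)\geq 2$. By (\ref{mult}), Step 3 applies to every $m$, and
$e(m)\to\infty$. By Lemma \ref{twovalues} the values $v_m$ are all equal to one value
$v$. By Lemma \ref{classP} (3) there is $b\neq v$ with $f(b)=v$. The local degree of $f$
at $b$ is then divisible by $e(m)$ for every $m$, which is absurd.

So for $m=1$ and large $N$, the polynomial $p_N$ is affine. The entire function
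$h=h_N\circ p_N^{-1}$ satisfies $h\circ g=f^N$. For $u=f$ or $u=g$ we have
$$u\circ h\circ g=u\circ f^N=f^N\circ u=h\circ u\circ g.$$
Since $g$ is surjective, $h$ commutes with $u$. $\Box$

\begin{cor}\label{sameP}
If $f,g\in\PP$, then $J(f)=J(g)$ and $g(F(f))\subset F(f)$.
\end{cor}

\pf Let $z\in F(f)$. Then $h(g(z))=f^N(z)\in F(f)$. By Lemma \ref{easy} (1) applied to
$h$, we get $g(z)\in F(f)$. Hence $F(f)\subset F(g)$ by Lemma \ref{easy} (2). The reverse
inclusion follows by symmetry. $\Box$

\begin{rmk}\label{example}
{\rm Theorem \ref{factor} cannot be improved to give a common iterate. Let
$f(z)=z+\sin z$ and $g=f+2\pi$. For $t=\pi/2+2\pi j$ with $j$ large, $|f|\geq t$ on the
boundary of the square $[-t,t]^2$. So $f,g\in\PP$. These functions commute, but
$f^m(0)=0$ and $g^n(0)=2\pi n$.}
\end{rmk}

\subsection{Rigidity: Bounded Fatou Components}

\begin{theorem}\label{bounded}
If $f$ and $g$ are commuting transcendental entire functions, then $g$ maps every
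bounded component of $F(f)$ into $F(f)$.
\end{theorem}

\pf Suppose $U$ is a bounded component and $g(U)$ meets $J(f)$. By Remark \ref{sc} and
Lemma \ref{fatoudom}, Proposition \ref{toP} applies with $W=U$. So $f,g\in\PP$. Then
Corollary \ref{sameP} gives $g(U)\subset F(f)$, a contradiction. $\Box$

\begin{cor}\label{fast}
If neither $f$ nor $g$ has an unbounded fast escaping Fatou component, then
$J(f)=J(g)$.
\end{cor}

\pf Every component of $F(f)$ is covered by Theorem \ref{known} or Theorem
\ref{bounded}. So $g(F(f))\subset F(f)$, and likewise $f(F(g))\subset F(g)$. Apply Lemma
\ref{easy} (2). $\Box$

\section{Consequences and Questions}

\subsection{Spiders' Webs}
We use two facts from the work of Rippon and Stallard \cite{rs}. First, $A_R(f)$ is a
{\it spider's web} exactly when the component of its complement containing $0$ is
bounded, and this property does not depend on $R$. Second, a simply connected Fatou
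component that meets $A_R(f)$ is contained in $A_R(f)$.

\begin{prop}\label{web}
Suppose $f$ has a multiply connected Fatou component, or $A_R(f)$ is a spider's web.
Then $f,g\in\PP$. Hence $J(f)=J(g)$, and each of $f,g$ is a right factor of an iterate
of the other.
\end{prop}

\pf Suppose first that $U$ is a multiply connected component of $F(f)$, and take
$\gamma$ as in Theorem \ref{standard} (3). The curves $\gamma_n=f^n(\gamma)$ tend to
$\infty$ and wind around $0$. So every unbounded connected set meets $\gamma_n$ for all
large $n$. It suffices to show that $f$ and $g$ tend to $\infty$ uniformly on
$\gamma_n$. For $f$ this is clear. By the maximum principle,
$\max_{\gamma_n}|g|=\max_{g(\gamma)}|f^n|$ tends to $\infty$. By Theorem \ref{known},
$g(\gamma)$ is a compact connected subset of $F(f)$. Normality now shows that
$f^n\to\infty$ uniformly on $g(\gamma)$, as required.

Suppose next that all components of $F(f)$ are simply connected and $A_R(f)$ is a
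spider's web. Take $R$ so large that $D_R$ meets $J(f)$, and let $W\supset D_R$ be the
component of $\C\setminus A_R(f)$ containing $0$. Then $W$ is bounded, and $g(W)$ meets
$J(f)$ by Lemma \ref{easy}. Points of $\partial W$ lie in $A_R(f)$ but not in its
interior. So $\partial W\subset J(f)$, by the second fact above.

Each $y\in W$ satisfies $|f^n(y)|<M^n(R)$ for some $n$. This condition is open in $y$
and persists when $n$ increases. Hence for compact $K\subset W$, $x\in\partial W$ and
large $n$,
$$\max_K|f^n|<M^n(R)\leq|f^n(x)|.$$
Thus $x$ dominates $K$, and Proposition \ref{toP} applies. $\Box$

\subsection{Bounded Singular Sets}
The singular set of $f$ is the closure of the set of its critical values and finite
asymptotic values. Outside it, $f$ is a covering map.

\begin{prop}\label{classB}
If the singular set of $f$ is bounded, then $J(f)=J(g)$.
\end{prop}

\pf By a theorem of Eremenko and Lyubich \cite{el}, the iterates of $f$ do not tend to
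$\infty$ in any Fatou component. So $g(F(f))\subset F(f)$ by Theorem \ref{known}. It
remains to show that $f(F(g))\subset F(g)$. We use the earlier results with the roles of
$f$ and $g$ exchanged.

Choose $r$ so large that $D_r$ contains the singular set of $f$ and a point of
$f(J(g))$. The set $X=f^{-1}(\overline{D_r})$ meets $J(g)$. It is also connected.
Indeed, $f$ is a covering over a neighborhood of $\C\setminus D_r$, so the radial
deformation retraction of $\C$ onto $\overline{D_r}$ lifts to a retraction of $\C$ onto
$X$.

Suppose $V$ is a component of $F(g)$ such that $f(V)$ meets $J(g)$. By Remark \ref{sc},
the components $V_n\supset g^n(V)$ are all simply connected. Choose a closed disc
$K\subset V$ whose interior meets $f^{-1}(J(g))$. Choose $r'<r<R$ such that
$\partial D_{r'}$ and $\partial D_R$ avoid $E(g)$. For large $n$, the set
$f(g^n(K))=g^n(f(K))$ contains both circles.

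Since it contains $\partial D_{r'}$, the set $X$ meets $V_n$. Since it contains
$\partial D_R$, Lemmas \ref{fatoudom} and \ref{inv}, applied to the compact set
$g^n(K)\subset V_n$, show that $|f|\geq R$ on $\partial V_n$. So $X$ is disjoint from
$\partial V_n$. Being connected, $X$ lies in $V_n$. This is impossible, because $X$ meets
$J(g)$. $\Box$

\smallskip

This completes the proof of Theorem \ref{omni}.

\subsection{Questions}\label{questions}
By Theorem \ref{omni} and Lemma \ref{classP} (2), a pair $f,g$ with $J(f)\neq J(g)$
would have all of the following properties:
\begin{enumerate}
\item One of $f,g$ has an unbounded fast escaping wandering domain.
\item $f\circ g$ is bounded on some unbounded connected set.
\item Both singular sets are unbounded.
\item Neither function has a multiply connected Fatou component or a fast escaping
spider's web.
\end{enumerate}

The Invariance Lemma holds for unbounded components as well. Boundedness is used in
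Proposition \ref{toP}, whose purpose is to make the coverings in Proposition
\ref{square} finite. This suggests the following.

\begin{question}
Does Theorem \ref{factor} hold for all commuting transcendental entire functions?
\end{question}

A positive answer would settle Question \ref{baker}, by the proof of Corollary
\ref{sameP}. Within the class $\PP$, one can ask whether the example in Remark
\ref{example} is the only kind of obstruction to a common iterate.

\begin{question}
Let $f,g\in\PP$ be transcendental and commute. Are there $m,n\geq 1$ and $c\in\C$ such
that $g^n=f^m+c$?
\end{question}

\end{document}
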